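# Low-Rank Approximation beyond the SVD: Tight Parameterized Approximation Schemes for Fair and Rotation-Invariant Objectives

Claude

*Autonomous unpublished manuscript*

## Abstract

The singular value decomposition gives an optimal rank-$k$ approximation in every norm that is invariant under rotations on both sides. Many objectives are invariant on one side only. They include socially fair PCA, the smallest enclosing cylinder, and all monotone norms of the point-to-subspace distances. Approximation schemes were known only for individual cases. For socially fair low-rank approximation, the known scheme is exponential in the number of groups.

We give one deterministic algorithm for all of these objectives. It computes a $(1+\varepsilon)$-approximation of rank at most $k$ in time $2^{O(k^2/\varepsilon)}$ times a polynomial in the input size, and accesses the norm only through approximate subgradients. In particular, socially fair low-rank approximation has an efficient parameterized approximation scheme for any number of groups. The algorithm adapts the branching on unhappy points that Bhore, Gadekar and Inamdar developed for constrained clustering, with the singular vectors of a dual certificate replacing their coreset.

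The exponent is optimal in two senses. In the oracle model, $2^{\Omega(k^2/\varepsilon)}$ queries are necessary. For explicit socially fair instances, the Exponential Time Hypothesis rules out a scheme whose dependence on $k$ is $2^{o(k^2)}$.

## 1 Introduction

Low-rank approximation asks for a $k$-dimensional subspace close to the rows of a matrix $A\in\mathbb R^{n\times d}$. If the error is measured in a unitarily invariant norm, the top singular vectors are optimal [Mir60]. Such a norm is unchanged when the data points are mixed by a rotation. It therefore cannot express that each point, or each group of points, should be represented well.

Objectives that do express this have been studied one at a time. For the $\ell_p$ norm of the distances with finite $p$, there are schemes with running time $2^{\mathrm{poly}(k/\varepsilon)}\mathrm{poly}(nd)$ [SV12, DV07, CW15]. For the largest distance, the schemes of Har-Peled and Varadarajan [HV04] and Panigrahy [Pan04] are doubly exponential in $k$. For the Huber loss, Clarkson and Woodruff [CW15] give a reduction of the problem size and bicriteria solutions.

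A prominent example is fair PCA, introduced by Samadi et al. [STM+18], in which the points are divided into $\ell$ groups. Tantipongpipat et al. [TSS+19] solve the case of two groups, and handle more groups by using $O(\sqrt\ell)$ extra dimensions. Song, Vakilian, Woodruff and Zhou [SVWZ24] study the *socially fair* objective, which is the largest reconstruction error of a group. They obtain a $(1+\varepsilon)$-approximation of rank $k$ in time exponential in $\mathrm{poly}(\ell,k,1/\varepsilon)$. They also show that a constant factor needs time $2^{k^{\Omega(1)}}$ under the Exponential Time Hypothesis (ETH). Exponential dependence on $k$ is thus unavoidable, but these results do not say whether exponential dependence on $\ell$ is.

**EPASes for general objectives.** An *efficient parameterized approximation scheme* (EPAS) is a $(1+\varepsilon)$-approximation with running time $f(k,\varepsilon)\cdot\mathrm{poly}(|\mathcal I|)$ on an instance $\mathcal I$. For clustering around $k$ points, Abbasi et al. [ABB+23] gave a single EPAS for every monotone norm, including socially fair objectives with any number of groups. Bhore, Gadekar and Inamdar [BGI25] developed that approach for clustering with assignment constraints. We know of no comparable theorem for subspaces.

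> **Question 1.** Does socially fair low-rank approximation admit an EPAS when the number of groups is unbounded? Does every objective that is invariant under rotations of the ambient space admit one? What is the best possible dependence on $k$?

### 1.1 Problem Formulation

A norm $N$ on $\mathbb R^{n\times d}$ is *right-invariant* if $N(MQ)=N(M)$ for every orthogonal $d\times d$ matrix $Q$. In **Norm Low-Rank Approximation** we are given such a norm, a matrix $A$, an integer $k\ge1$, and a possibly empty matrix $H$ with $n$ rows. The goal is to attain

$$\mathrm{OPT}=\min\{\,N(A-HZ-L)\;:\;Z\text{ arbitrary},\ \operatorname{rank}L\le k\,\}.$$

With $H$ empty we are fitting a linear subspace. With $H$ the all-ones column we are fitting an affine one. The following objectives are special cases.

- **Socially fair approximation.** The rows form groups, and $N(M)=\max_{i\le \ell}\|M^{(i)}\|_F$, where $M^{(i)}$ consists of the rows of group $i$. The spectral or nuclear norm may replace the Frobenius norm.
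- **Norms of distances.** Here $N(M)=f(\|M_1\|,\dots,\|M_n\|)$, where the $M_i$ are the rows and $f$ is a monotone norm. This includes $\ell_p$, top-$t$, ordered and Orlicz norms. The case $f=\ell_\infty$ is the smallest enclosing cylinder around a $k$-flat.
- **Distributionally robust PCA.** Here $N(M)^2=\max_{W\in\mathcal W}\operatorname{tr}(M^TWM)$ for a compact family $\mathcal W$ of positive definite matrices, which may be given implicitly.

### 1.2 Our Contributions

We answer all three parts of Question 1.

**Theorem 1 (informal version of Theorem 8).** *Norm Low-Rank Approximation has a deterministic $(1+\varepsilon)$-approximation with running time $2^{O(k^2/\varepsilon)}\cdot|\mathcal I|^{O(1)}$, given approximate subgradients of the norm.*

The rank bound is met exactly, and no assumption is made on the condition number of $A$. Our main application is the following.

**Theorem 2.** *Socially fair low-rank approximation, with any number of groups, has a deterministic $(1+\varepsilon)$-approximation with running time $2^{O(k^2/\varepsilon)}\cdot|\mathcal I|^{O(1)}$.*

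| Objective | Earlier work | FPT factor here | Section |
|---|---|---|---|
| Socially fair, $\ell$ groups | $2^{\mathrm{poly}(\ell,k,1/\varepsilon)}$ [SVWZ24] | $2^{O(k^2/\varepsilon)}$ | 4.1 |
| Largest distance | doubly exponential in $k$ [HV04, Pan04] | $2^{O(k^2/\varepsilon)}$ | 4.2 |
| Huber loss | size reduction, bicriteria [CW15] | $2^{O(k^2/\varepsilon)}$ | 4.3 |
| Any right-invariant norm | none known to us | $2^{O(k^2/\varepsilon)}$ | 3 |

**Matching lower bounds.** The square in the exponent is necessary for explicit instances. In the oracle model, the whole exponent is necessary up to a constant factor.

**Theorem 3.** *Assume ETH. For every $c$ there are $\varepsilon,\gamma>0$ such that socially fair low-rank approximation has no deterministic $(1+\varepsilon)$-approximation with running time $2^{\gamma k^2}|\mathcal I|^c$.*

**Theorem 4.** *Let $k\ge1$ and $0<\varepsilon\le1/1500$. A randomized algorithm that finds a $(1+\varepsilon)$-approximation for Norm Low-Rank Approximation with probability at least $1/2$ needs at least $\frac12e^{k^2/(2400\varepsilon)}-1$ oracle queries in the worst case. This holds already for $n=d\le k/(5\varepsilon)$ and $A=I$.*

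### 1.3 Technical Overview

#### 1.3.1 Our Techniques

The algorithm of [BGI25], which builds on [ABB+23], keeps a collection of distance requests and asks a subroutine for centers that meet them. If these centers are too expensive, the analysis evaluates the optimum's assignment on them. This exposes an *unhappy* point, which the optimum serves better. A coreset leaves few enough candidates for this point to branch over. The scatter dimension of the metric bounds the number of refinements.

Three difficulties arise when the center is a subspace.

- *Scattering sequences are unbounded.* In the plane, the line $y=2\cdot4^{-i}x$ is at distance more than $1.7$ from $(4^i,0)$ for $i\ge1$. It is within distance $1/2$ of $(4^j,0)$ for every $j<i$.
- *The assignment is continuous.* A point is assigned $k$ real coordinates in the subspace. They can be arbitrarily large compared with OPT, so they cannot be guessed to useful precision.
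- *There is no coreset to branch over.* A general norm need not be determined by a few rows.

***Refining the coordinate rule.*** Let the rows of $O\in\mathbb R^{k\times d}$ be an orthonormal basis of an optimal subspace. The optimum gives the points the coordinates $AO^T$. We keep a coarse estimate $\Xi$ of $O$ and give the points the coordinates $A\Xi^T$. Finding the best basis vectors for these coordinates is a convex problem. The convex solver does all the high-precision work, and the branching handles only the scale-free matrix $\Xi$.

***Unhappy directions.*** If the convex problem has too large a value, it has a dual certificate $Y$. We evaluate the optimal solution against $Y$. By invariance, for some $t$, the top $t$ right singular vectors of $Y^TA$ have average squared projection at least $\varepsilon$ on the optimal subspace. Yet $\Xi$ annihilates all of them. We guess $t$ and the action of $O$ on these vectors, using $O(kt)$ bits. This lowers $\|O-\Xi\|_F^2$ by $\Omega(\varepsilon t)$. The potential starts at $k$, so $O(k^2/\varepsilon)$ bits are guessed in total.

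#### 1.3.2 Comparison to Earlier Techniques

The closest algorithm for subspaces is that of Shyamalkumar and Varadarajan [SV12]; see also [HV04, Pan04]. It finds an input point that witnesses suboptimality and guesses a rotation of the current subspace toward it. The choice of witness there is tied to the $\ell_p$ objective. Guessing information about one factor and solving for the other appears in [RSW16, BBB+19, BMP+25]. Our potential argument is of the kind used for the perceptron [Nov62] and for enclosing balls [BC03]. The step that makes the scheme independent of the norm is Claim 10.1, which extracts the witnesses from the dual.

## 2 Preliminaries

We write $\langle Y,M\rangle=\operatorname{tr}(Y^TM)$, and $P_V$ for the orthogonal projection onto a subspace $V$. The *dual ball* of $N$ is the convex set

$$\mathcal B^*=\{Y:\langle Y,M\rangle\le N(M)\text{ for all }M\}.$$

**Lemma 5.** *If $N$ is right-invariant and $\|K\|_{\mathrm{op}}\le1$, then $N(MK)\le N(M)$.*

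*Proof.* Write $K=Q_1SQ_2$ with $Q_1,Q_2$ orthogonal and $S$ diagonal with entries in $[0,1]$. Then $S$ is a convex combination of diagonal sign matrices. So $K$ is a convex combination of orthogonal matrices. ∎

If $V$ contains the rows of $L$, then $(A-HZ)(I-P_V)=(A-HZ-L)(I-P_V)$. By Lemma 5, projecting onto $V$ is therefore at least as good as using $L$.

Let $P_H$ project onto the column space of $H$. The feasible matrices $HZ+L$ are exactly the matrices $B$ with $\operatorname{rank}((I-P_H)B)\le k$. This set is closed, so OPT is attained. Let $\varphi$ be the optimum for the Frobenius norm, which is the distance of $(I-P_H)A$ from the matrices of rank at most $k$.

**Fact 6.** We use three standard tools.

1. At most $(5(\lambda+1))^r$ points of $\mathbb Z^r$ have length at most $\lambda\sqrt r$, and they can be listed with polynomial delay. The bound holds because their unit cubes lie in a ball of radius $(\lambda+\frac12)\sqrt r$.
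2. Some singular value decomposition of a rational matrix can be approximated to within $2^{-b}$ in time polynomial in $b$ and the bit size. Nonzero singular values are at least $2^{-\mathrm{poly}}$ in the bit size.
3. Suppose we have a strong separation oracle for a polyhedron, and a bound on the bit size of its defining inequalities. Then the ellipsoid method finds a point of the polyhedron or asserts that it is empty, in oracle-polynomial time [GLS88, Theorem 6.4.1].

## 3 Framework

### 3.1 Formal Setup

The matrices $A$ and $H$ are rational. Access to the norm is similar to that in [CS19, ABB+23].

- **Normalization.** We are given an integer $\Lambda$ such that $\|M\|_F/\Lambda\le N(M)\le\Lambda\|M\|_F$ for all $M$. The size $|\mathcal I|$ is the bit size of $A$ and $H$ plus $\log\Lambda$.
- **Oracle.** Given a rational $M$ and $\delta\in(0,1)$, the oracle returns a rational $Y\in\mathcal B^*$ with $\langle Y,M\rangle\ge(1-\delta)N(M)$. Its answers have polynomial size.

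We may assume that the bit size of an answer does not depend on $M$. Indeed, let $Y_0$ be an answer for accuracy $\delta/3$, and note that $\|Y_0\|_F\le\Lambda$. Round $(1-\delta/3)Y_0$ to a fixed grid with Frobenius error at most $\delta/(3\Lambda)$. Rounding changes the inner product with any $M'$ by at most $(\delta/3)N(M')$, so the result is a valid answer for accuracy $\delta$. The same rounding shows that it suffices to compute a real $Y_0$ to high precision.

The following subroutine plays the role of the ball intersection algorithm of [BGI25]. Its proof is the usual ellipsoid argument with approximate separation [KK82].

**Lemma 7 (REGRESS).** *Given a rational matrix $F$ with $n$ rows and rationals $\tau>0$ and $\varepsilon\in(0,1)$, we can find one of the following in oracle-polynomial time:*

- *a matrix $X$ with $N(A-FX)\le\tau/(1-\varepsilon)$;*
- *a* certificate, *that is, a matrix $Y\in\mathcal B^*$ with $Y^TF=0$ and $\langle Y,A\rangle>\tau$.*

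*Proof.* Run the ellipsoid method on the variable $X$. At a query $X$, call the oracle on $A-FX$ with accuracy $\varepsilon$, obtaining $Y$. If $\langle Y,A-FX\rangle\le\tau$, stop and return $X$. Otherwise, if $Y^TF=0$, return the certificate $Y$. In the remaining case, report the violated inequality $\langle Y,A-FX'\rangle\le\tau$ in the variable $X'$. These inequalities have polynomial bit size, independent of the query.

Suppose we never stop. All reports are valid for the empty polyhedron, so the method asserts emptiness. They are also valid for the polyhedron defined by the reported inequalities, so that polyhedron is empty too. By Farkas' lemma, some convex combination $Y$ of the polynomially many oracle answers has $Y^TF=0$ and $\langle Y,A\rangle>\tau$. It lies in $\mathcal B^*$ and can be found by linear programming. ∎

### 3.2 Algorithm

**Theorem 8.** *In the setup above, for every $\varepsilon\in(0,1)$, a deterministic algorithm computes rational $Z$ and $L$ with $\operatorname{rank}L\le k$ and $N(A-HZ-L)\le(1+\varepsilon)\mathrm{OPT}$. It uses $2^{O(k^2/\varepsilon)}|\mathcal I|^{O(1)}$ time and oracle calls.*

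We prove the ratio $1+4\varepsilon$ when $1/\varepsilon\ge8$ is an integer. The theorem follows by rescaling $\varepsilon$. Set

$$b_0=\frac{2k}{\varepsilon},\qquad \eta=\frac1{\lceil\sqrt{k/\varepsilon}\,\rceil},\qquad q=\frac{24kd}{\varepsilon},\qquad \mathcal W_t=\{W\in\mathbb Z^{k\times t}:\|W\|_F\le3\sqrt{kt}\}.$$

Note that $\frac12\sqrt{\varepsilon/k}\le\eta\le\sqrt{\varepsilon/k}$.

**Algorithm 1: Approximation scheme.**

1. If $\varphi=0$, return $HZ=P_HA$ and $L=(I-P_H)A$.
2. Choose a rational $\tau\in[\varphi/(2\Lambda),\varphi/\Lambda]$.
3. Call REFINE$(0,b_0)$, where $0$ is the $k\times d$ zero matrix. If it returns a solution, output that solution.
4. Replace $\tau$ by $(1+\varepsilon)\tau$ and go to step 3.

**Algorithm 2: REFINE$(\Xi,b)$.**

1. Run REGRESS with $F=[\,H\mid A\Xi^T\,]$ and the current $\tau$.
2. If it returns $X=\binom{Z}{R}$, return $Z$ and $L=A\Xi^TR$.
3. Otherwise let $Y$ be the certificate. Let $u_1,\dots,u_r$ be right singular vectors of $G=Y^TA$ for its nonzero singular values $\sigma_1\ge\dots\ge\sigma_r$. Write $U_t=[u_1\cdots u_t]$.
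4. For every $t\in\{1,\dots,\min(b,r)\}$ and every $W\in\mathcal W_t$:
   - Let $\Xi^+=\Xi+\eta WU_t^T$.
   - Compute $\Xi'$ whose entries are multiples of $1/q$, each within $1/q$ of the corresponding entry of $\Xi^+$.
   - If REFINE$(\Xi',b-t)$ returns a solution, return it.
5. Return $\bot$.

The matrices $U_t$ and $\Xi^+$ may be irrational. Only $\Xi'$ is computed, using Fact 6(2).

### 3.3 Analysis

We first bound the size of the recursion and then show that one of its branches succeeds.

#### 3.3.1 Running Time

**Lemma 9.** *The call REFINE$(0,b_0)$ generates $2^{O(k^2/\varepsilon)}$ calls. Each takes time polynomial in $|\mathcal I|$, $k/\varepsilon$ and the bit size of $\tau$, apart from enumerating its children.*

*Proof.* A call is identified by a sequence $(t_1,W_1),(t_2,W_2),\dots$ with $\sum t_i\le b_0$. There are $2^{b_0}$ sequences of positive integers with sum at most $b_0$. Fact 6(1) gives $|\mathcal W_t|\le20^{kt}$. Hence there are at most $2^{b_0}20^{kb_0}$ calls.

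A step with parameter $t$ changes each entry of $\Xi$ by at most $3\sqrt{\varepsilon t}+1\le4t$. So all entries are multiples of $1/q$ of magnitude at most $4b_0$. Lemma 7 and Fact 6(2) give the time per call. ∎

#### 3.3.2 Correctness

Assume $\varphi>0$, so that $k<d$. Fix an optimal solution with residual

$$E=(A-HZ^*)(I-P),\qquad P=O^TO,$$

where $O\in\mathbb R^{k\times d}$ has orthonormal rows.

**Lemma 10.** *If $\mathrm{OPT}\le(1-\varepsilon)\tau$, then REFINE$(0,b_0)$ does not return $\bot$.*

*Proof.* Let $\Phi(\Xi)=\|O-\Xi\|_F^2$. Call the pair $(\Xi,b)$ *consistent* if $\Phi(\Xi)\le\varepsilon b/2$. The root is consistent because $\Phi(0)=k$. We show that a consistent call that receives a certificate has a consistent child. The budget $b$ decreases strictly, so some consistent call then returns a solution, and the root returns one too.

Consider a consistent call with certificate $Y$. Since $\operatorname{tr}G=\langle Y,A\rangle>0$, we have $r\ge1$.

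**Claim 10.1 (unhappy directions).** *There is $t\in\{1,\dots,r\}$ such that (a) $\Xi U_t=0$ and (b) $\|OU_t\|_F^2\ge\varepsilon t$.*

*Proof.* The certificate satisfies $G\Xi^T=Y^TA\Xi^T=0$. So the rows of $\Xi$ lie in the kernel of $G$, which is orthogonal to every $u_i$. Thus (a) holds for every $t$.

Write $G=\sum_i\sigma_iw_iu_i^T$ with the $w_i$ orthonormal. Put $K=\sum_iu_iw_i^T$ and $\rho_i=\|Ou_i\|^2=u_i^TPu_i$. Since $Y^TH=0$, we have $Y^TE=G(I-P)$. Using $Y\in\mathcal B^*$ and Lemma 5,

$$\sum_i\sigma_i(1-\rho_i)=\operatorname{tr}\big(G(I-P)K\big)=\langle Y,EK\rangle\le N(EK)\le\mathrm{OPT}.$$

On the other hand,

$$\sum_i\sigma_i\ge\operatorname{tr}G>\tau\ge\frac{\mathrm{OPT}}{1-\varepsilon}.$$

Together these give $\sum_i\sigma_i(\rho_i-\varepsilon)\ge0$. Set $\sigma_{r+1}=0$ and sum by parts:

$$\sum_{t=1}^r(\sigma_t-\sigma_{t+1})\sum_{i\le t}(\rho_i-\varepsilon)\ge0 .$$

The coefficients $\sigma_t-\sigma_{t+1}$ are nonnegative and not all zero. So some inner sum is nonnegative, which is (b). ∎

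**Claim 10.2 (progress).** *For this $t$, some $W\in\mathcal W_t$ gives $\Phi(\Xi')\le\Phi(\Xi)-\varepsilon t/2$.*

*Proof.* Let $C=OU_t$ and $a=\sqrt{\varepsilon t}$, so that $a\le\|C\|_F$. Let $\tilde C=aC/\|C\|_F$. Obtain $W$ by rounding each entry of $\tilde C/\eta$ to a nearest integer. Then

$$\|\eta W-\tilde C\|_F\le\tfrac12\eta\sqrt{kt}\le\tfrac a2,\qquad \|W\|_F\le\frac{3a}{2\eta}\le3\sqrt{kt}.$$

Thus $W\in\mathcal W_t$ and $\|C-\eta W\|_F\le\|C\|_F-a/2$. By (a), $(O-\Xi)U_t=C$. The columns of $U_t$ are orthonormal, so

$$\Phi(\Xi^+)=\Phi(\Xi)-\|C\|_F^2+\|C-\eta W\|_F^2\le\Phi(\Xi)-a\|C\|_F+\frac{a^2}4\le\Phi(\Xi)-\frac34\varepsilon t .$$

In particular $\Phi(\Xi^+)\le\varepsilon b_0/2=k$. The rounding error satisfies $\|\Xi'-\Xi^+\|_F\le\sqrt{kd}/q\le\varepsilon/(12\sqrt k)$. It therefore raises $\Phi$ by at most $\varepsilon/6+\varepsilon^2/(144k)\le\varepsilon/4$. Since $t\ge1$, the claim follows. ∎

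We obtain $0\le\Phi(\Xi')\le\varepsilon(b-t)/2$. Hence $t\le b$, so the pair $(t,W)$ occurs in step 4, and the corresponding child is consistent. ∎

**Proof of Theorem 8.** The case $\varphi=0$ is solved exactly. Otherwise $\varphi/\Lambda\le\mathrm{OPT}\le\Lambda\varphi$, so the first value of $\tau$ is at most OPT. By Lemma 10, Algorithm 1 stops after $O(\varepsilon^{-1}\log(2\Lambda))$ iterations, with $\tau\le\frac{1+\varepsilon}{1-\varepsilon}\mathrm{OPT}$.

The returned matrix $L=A\Xi^TR$ has rank at most $k$. By Lemma 7, the cost is at most

$$\frac{\tau}{1-\varepsilon}\le\frac{1+\varepsilon}{(1-\varepsilon)^2}\,\mathrm{OPT}\le(1+4\varepsilon)\,\mathrm{OPT}.$$

Lemma 9 gives the running time. ∎

## 4 Applications of the Framework

Each application needs only a normalization and an oracle.

### 4.1 Socially Fair Low-Rank Approximation

**Proof of Theorem 2.** The norm $\max_i\|M^{(i)}\|_F$ is right-invariant, and we may take $\Lambda=\ell$. On a query $M\ne0$, choose a group $i$ attaining the maximum. Let $Y$ equal $M^{(i)}/\|M^{(i)}\|_F$ on that group and zero elsewhere. By Cauchy–Schwarz, $Y\in\mathcal B^*$, and $\langle Y,M\rangle=N(M)$. Now apply Theorem 8. ∎

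Groups may be weighted by scaling their rows, and may overlap by repeating rows. For the spectral or nuclear norm of the groups, the oracle reads $Y$ off the SVD of the worst group.

### 4.2 Norms of Distances

**Corollary 11.** *Let $f$ be a monotone norm on $\mathbb R^n$, given with a normalization and an oracle as in Section 3.1. A linear or affine $k$-dimensional subspace minimizing $f$ of the distances from $n$ points, up to a factor $1+\varepsilon$, can be found in time $2^{O(k^2/\varepsilon)}|\mathcal I|^{O(1)}$.*

*Proof.* Query $f$ at a sufficiently accurate rational approximation of the vector of row lengths of $M$, obtaining $y$. Let $Y$ have rows $|y_i|M_i/\|M_i\|$, with zero rows where $M_i=0$. Monotonicity of $f$ gives $Y\in\mathcal B^*$, and $\langle Y,M\rangle=\sum_i|y_i|\,\|M_i\|$. So $Y$ is a valid answer, and Theorem 8 applies. ∎

### 4.3 Huber Loss

Let $\psi(x)=x^2/2$ for $0\le x\le1$ and $\psi(x)=x-1/2$ for $x\ge1$. Put $\Psi(M)=\sum_i\psi(\|M_i\|)$.

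**Corollary 12.** *The minimum of $\Psi(A-HZ-L)$ over $Z$ and $\operatorname{rank}L\le k$ can be approximated within $1+\varepsilon$ in time $2^{O(k^2/\varepsilon)}|\mathcal I|^{O(1)}$.*

*Proof.* Assume $\varphi>0$. The minimum lies between $\psi(\varphi/\sqrt n)$ and $\Psi(A)$. So we can try polynomially many values $s$, one of which is at least the minimum and at most $1+\varepsilon$ times it.

Let $N_s$ be the right-invariant norm with unit ball $\{\Psi\le s\}$. This ball lies between the Frobenius balls of radii $\sqrt{2s}$ and $\sqrt n(s+\frac12)$. For the oracle, use bisection to find $\lambda\le N_s(M)$ with $\lambda\ge(1-\delta)N_s(M)$. Put $M_0=M/\lambda$ and $Y=\nabla\Psi(M_0)/\langle\nabla\Psi(M_0),M_0\rangle$. Convexity gives $Y\in\mathcal B^*$, and $\langle Y,M\rangle=\lambda$.

For the right value of $s$, Theorem 8 gives a residual $M$ with $\Psi(M/(1+\varepsilon))\le s$. Since $\psi(\mu x)\le\mu^2\psi(x)$ for $\mu\ge1$, we get $\Psi(M)\le(1+\varepsilon)^2s$. Return the best solution found, and rescale $\varepsilon$. ∎

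## 5 Lower Bounds

Both bounds use the fact that the Grassmannian contains many well-separated subspaces. We include a proof of this standard estimate.

**Lemma 13.** *Let $d\ge300k$, and let $T$ be a fixed $k$-dimensional subspace of $\mathbb R^d$. For a uniformly random $k$-dimensional subspace $V$,*

$$\Pr[\operatorname{tr}(P_TP_V)>k/2]\le e^{-kd/400}.$$

*Proof.* Generate an orthonormal basis $v_1,\dots,v_k$ of $V$ one vector at a time. Given its predecessors, $v_i$ is uniform on the unit sphere of a space of dimension at least $d-k$.

Take a $\frac12$-net of the unit sphere of $T$ with at most $5^k$ points. If $\|P_Tv_i\|>\frac12$, then some net point has inner product more than $\frac14$ with $v_i$. In dimension $D$, the cap $\{\langle y,v\rangle>x\}$ with $\|y\|\le1$ has measure at most $e^{-Dx^2/2}$ [Bal97]. So the conditional probability that $\|P_Tv_i\|>\frac12$ is at most $5^ke^{-(d-k)/32}\le e^{-d/64}$.

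If $\sum_i\|P_Tv_i\|^2>k/2$, then more than $k/3$ of the terms exceed $\frac14$. This has probability at most $2^ke^{-kd/192}\le e^{-kd/400}$. ∎

### 5.1 The Oracle Model

**Proof of Theorem 4.** Let $d=\lfloor k/(5\varepsilon)\rfloor$, so that $d\ge300k$ and $d\ge k/(6\varepsilon)$. Take $A=I_d$ and $H$ empty, and choose a uniformly random $k$-dimensional subspace $V$. Call a $k$-dimensional subspace $T$ *admissible* if $\operatorname{tr}(P_TP_V)\le k/2$. Define

$$N_V(M)=\max_{T\text{ admissible}}\|(I-P_T)M\|_F .$$

This function is right-invariant and at most $\|M\|_F$. Choosing $T$ orthogonal to $V$ and to a top left singular vector of $M$ shows that $N_V(M)\ge\|M\|_F/\sqrt d$. So $N_V$ is a norm, and we may take $\Lambda=d$.

*The gap.* For admissible $T$,

$$\|(I-P_T)(I-P_V)\|_F^2=d-2k+\operatorname{tr}(P_TP_V)\le d-\tfrac32k .$$

Hence $\mathrm{OPT}^2\le d-\frac32k$. For an output $L$, fix a $k$-dimensional subspace $T_L$ containing its columns. If $T_L$ is admissible, then

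$$N_V(I-L)^2\ge\|I-P_{T_L}\|_F^2=d-k.$$

The ratio of the two bounds exceeds $1+k/(2d)>(1+\varepsilon)^2$. So such an $L$ is not a $(1+\varepsilon)$-approximation.

*The queries.* For $M\ne0$, let $T_M$ be spanned by left singular vectors for the $k$ smallest singular values, chosen by a fixed rule. This subspace maximizes $\|(I-P_T)M\|_F$ over all $k$-dimensional $T$. If $T_M$ is admissible, then

$$Y_M=\frac{(I-P_{T_M})M}{\|(I-P_{T_M})M\|_F}$$

lies in the dual ball and satisfies $\langle Y_M,M\rangle=N_V(M)$. In that case the oracle returns $Y_M$, rounded as in Section 3.1. This answer does not depend on $V$. The query $M=0$ is answered by $0$.

Fix the random bits of an algorithm that makes at most $m$ queries, and simulate it with these answers. This determines at most $m+1$ subspaces $T_M$ and $T_L$, independently of $V$. If all of them are admissible, the real run equals the simulated run and fails. By Lemma 13, the success probability is at most $(m+1)e^{-kd/400}$. Finally, $kd/400\ge k^2/(2400\varepsilon)$. ∎

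### 5.2 Explicit Socially Fair Instances

ETH [IP01] states that, for some $s>0$, 3-SAT on $\nu$ variables cannot be solved in time $2^{s\nu}\mathrm{poly}(\nu)$. We use the standard device of splitting the variables into blocks. Each block of $m^2$ variables is encoded by a subspace of dimension only $m$.

**Lemma 14.** *Let $D=300m$. In time $2^{O(m^2)}$ we can construct at least $2^{m^2}$ rational rank-$m$ orthogonal projections on $\mathbb R^D$ with pairwise Frobenius distances at least $\sqrt{m/2}$.*

*Proof.* List all $W\in\mathbb Z^{D\times m}$ with $\|W\|_F\le11\sqrt{Dm}$. For each, take the projection onto a rational $m$-dimensional space containing its columns. Greedily select a maximal subfamily with the required distances.

Let $V$ be any $m$-dimensional subspace, with orthonormal basis $B\in\mathbb R^{D\times m}$. Rounding $10\sqrt D\,B$ gives a listed matrix. Its projection $\tilde P$ satisfies $\|(I-\tilde P)B\|_F\le\sqrt m/20$, and so $\|\tilde P-P_V\|_F\le\sqrt{2m}/20$. By maximality, some selected projection $C$ has $\|C-P_V\|_F<\sqrt m$. Equivalently, $\operatorname{tr}(CP_V)>m/2$. Since this holds for every $V$, Lemma 13 shows that at least $e^{mD/400}\ge2^{m^2}$ projections were selected. ∎

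We call these projections *codewords*.

**Proof of Theorem 3.** Fix a constant $g\ge3$, to be chosen last, and put $\theta=10^{-4}/g$ and $\rho=\theta^2/60$. Given a formula with $\nu\ge g$ variables, split them into $g$ blocks of at most $m^2$ variables, where $m=\lceil\sqrt{\nu/g}\,\rceil$. For each block, map its assignments injectively to codewords. Set $k=gm$ and $d=gD=300k$. View $d\times d$ matrices as $g\times g$ arrays of $D\times D$ blocks.

*Construction.* For a three-element set $J\subseteq\{1,\dots,g\}$, consider the assignments to its three blocks that satisfy every clause using only their variables. Let $\mathcal X_J$ be the set of block-diagonal $3D\times3D$ matrices encoding these assignments. If some $\mathcal X_J$ is empty, reject the formula.

Let $\mathcal N$ be a set of rational symmetric $3D\times3D$ matrices of operator norm at most $1$, such that every real matrix of this kind is within Frobenius distance $\rho\sqrt m$ of a member. We can construct $\mathcal N$ in time $2^{O(m^2\log g)}$ as follows.

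1. List the symmetric matrices of Frobenius norm $O(\sqrt m)$ on a grid of mesh $\Theta(\rho/\sqrt m)$, using Fact 6(1).
2. Clip their eigenvalues to $[-1,1]$. This does not increase the distance to any matrix of operator norm at most $1$.
3. Take close rational approximations of operator norm at most $1$.

For each $J$ and each $T\in\mathcal N$, let $\beta=\max_{X\in\mathcal X_J}\langle T,X\rangle$. Let $\tilde T$ be $T$ placed on the blocks of $J$ and padded with zeros. Define

$$\Delta=2(d-k)-\operatorname{tr}T+\beta,\qquad \Sigma=(2I-\tilde T)/\Delta .$$

Since $|\operatorname{tr}T|\le d$ and $|\beta|\le3m\le k$, we have $0<\Delta\le3d$. So $\Sigma$ is positive definite.

Create a group whose rational matrix $A'$ satisfies $A'^TA'=\Sigma$. To find $A'$, take an $LDL^T$ decomposition. Write each diagonal entry $x/y$ as $xy/y^2$, and use the binary expansion of $xy$ to express it as a short sum of squares.

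For a rank-$k$ orthogonal projection $P$, let $P_J$ be its principal submatrix on the blocks of $J$. The squared error of the group is

$$\operatorname{tr}(\Sigma(I-P))=1+\frac{\langle T,P_J\rangle-\beta}{\Delta}.\tag{1}$$

*Completeness.* A satisfying assignment gives a block-diagonal projection $P$ with $P_J\in\mathcal X_J$ for every $J$. By (1), $\mathrm{OPT}\le1$.

*Soundness.* We use the following claim.

**Claim 3.1.** *Let $P$ be a rank-$k$ orthogonal projection. If every $P_J$ is within Frobenius distance $\theta\sqrt m$ of $\operatorname{conv}\mathcal X_J$, then the formula is satisfiable.*

*Proof.* Every off-diagonal block satisfies $\|P_{ab}\|_F\le\theta\sqrt m$. Let $h(X)=\operatorname{tr}X-\|X\|_F^2$. From $P=P^2$ we get

$$h(P_{aa})=\sum_{b\ne a}\|P_{ab}\|_F^2\le g\theta^2m .$$

Fix $J$ and a distribution on $\mathcal X_J$ whose mean is within $\theta\sqrt m$ of $P_J$. For $a\in J$, write block $a$ of the mean as $X=\sum_i\lambda_iC_i$ with distinct codewords $C_i$. Both $X$ and $P_{aa}$ lie between $0$ and $I$, so

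$$|h(X)-h(P_{aa})|=|\langle I-X-P_{aa},\,X-P_{aa}\rangle|\le\sqrt D\,\theta\sqrt m\le18\theta m .$$

Hence $h(X)\le m/400$. On the other hand,

$$h(X)=\frac12\sum_{i,j}\lambda_i\lambda_j\|C_i-C_j\|_F^2\ge\frac m4\Big(1-\max_i\lambda_i\Big).$$

So one codeword has weight at least $0.99$. Its distance from $P_{aa}$ is at most $0.01\sqrt{2m}+\theta\sqrt m<0.1\sqrt m$. Because codewords are separated, this codeword depends only on $a$ and not on $J$.

By a union bound, the three codewords chosen for the blocks of $J$ occur together with positive probability. Their triple therefore belongs to $\mathcal X_J$. Every clause lies within some $J$, so the decoded assignment satisfies the formula. ∎

Now suppose the formula is unsatisfiable, and let $P$ be any rank-$k$ orthogonal projection. By the claim, there is a set $J$ for which the point $\hat X$ of $\operatorname{conv}\mathcal X_J$ nearest to $P_J$ is at distance more than $\theta\sqrt m$.

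The matrix $T_0=P_J-\hat X$ has operator norm at most $1$. Since $\hat X$ is the nearest point, every $X\in\mathcal X_J$ satisfies

$$\langle T_0,P_J-X\rangle\ge\|T_0\|_F^2>\theta^2m.$$

Choose $T\in\mathcal N$ within $\rho\sqrt m$ of $T_0$. As $\|P_J-X\|_F\le\sqrt{3D}=30\sqrt m$, we obtain

$$\langle T,P_J\rangle-\beta\ge(\theta^2-30\rho)m=\theta^2m/2.$$

By (1), $\mathrm{OPT}^2\ge1+\theta^2/(1800g)$.

*Parameters.* Choose $\varepsilon>0$ with $(1+\varepsilon)^2<1+\theta^2/(1800g)$. Evaluating the output of a $(1+\varepsilon)$-approximation then decides the formula. We have $m^2\le4\nu/g$ and $k^2\le4g\nu$. The instance is constructed in time $2^{O((\nu/g)\log g)}\mathrm{poly}(\nu)$, where the constant in the exponent is absolute.

We may assume $c\ge1$. Take $g$ so large that the construction time and $|\mathcal I|^c$ are both at most $2^{s\nu/3}\mathrm{poly}(\nu)$, and put $\gamma=s/(12g)$. An algorithm with running time $2^{\gamma k^2}|\mathcal I|^c$ would solve 3-SAT in time $2^{2s\nu/3}\mathrm{poly}(\nu)$, contradicting ETH. ∎

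## 6 Additional Remarks

**Scope.** Our guarantee concerns the reconstruction error. It does not cover the regret objective of [STM+18], which subtracts each group's own optimum, or entrywise norms that are not right-invariant. The dependence on the input size is polynomial, whereas several specialized schemes take linear time. For $\ell_p$ distances with finite $p$ we claim no improvement.

**Tightness.** Theorem 4 matches Theorem 8 in both $k$ and $\varepsilon$. Theorem 3 matches Theorem 2 in $k$ only, and its instances have $2^{\Theta(k^2)}$ groups. We have not determined the best dependence on $\varepsilon$ for explicit instances.
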